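\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}

\newcommand{\ax}[1]{\mathsf{#1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\NXY}{\mathsf{N}(\X,\Y)}
\newcommand{\lef}[1]{#1^{\bullet}}
\newcommand{\rig}[1]{#1^{\circ}}
\newcommand{\str}[1]{\mathsf{#1}^{[\,]}}
\newcommand{\wbox}{\square}
\newcommand{\wdia}{\lozenge}
\newcommand{\bbox}{\blacksquare}
\newcommand{\bdia}{\blacklozenge}
\newcommand{\imp}{\mathbin{\supset}}
\newcommand{\push}{\mathrel{\triangleright}}
\newcommand{\hole}{\{\ \}}
\newcommand{\Gc}[1]{\Gamma\{#1\}}
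\newcommand{\Gp}[1]{\Gamma^{\Downarrow}\{#1\}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[2]{\langle #1\,;#2\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rl}[3]{{\scriptstyle #1}\;\dfrac{#2}{#3}}

\title[Cut Elimination for Constructive Modal Logics]
{A Short Proof of Cut Elimination in Nested Sequents
for Constructive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of cut elimination for the nested sequent
systems that Arisaka, Das and Stra\ss burger introduced for the constructive
modal logic $\ax{CK}$ and its extensions by the axioms $\ax d$, $\ax t$,
$\ax b$, $\ax 4$ and $\ax 5$. The proof permutes no inference rules. It does
not need their hypothesis that $\ax 4$ is present whenever $\ax b$ or $\ax 5$
is, and so it covers every logic of the constructive modal cube.
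\end{abstract}

\maketitle

%======================================================================
\section{Introduction}

Over intuitionistic logic the modalities $\wbox$ and $\wdia$ are not
interdefinable, and the classical modal logic $\ax K$ has several counterparts.
The one studied here is \emph{constructive} $\ax K$, or $\ax{CK}$. Its Hilbert
system $\ax{HCK}$ consists of the axiom schemes of intuitionistic propositional
logic, modus ponens, necessitation (from $A$ infer $\wbox A$), and the schemes
\[
\ax{k_1}\colon\ \wbox(A\imp B)\imp(\wbox A\imp\wbox B)
\qquad\qquad
\ax{k_2}\colon\ \wbox(A\imp B)\imp(\wdia A\imp\wdia B).
\]
It is weaker than the logic $\ax{IK}$ studied in~\cite{Sim94}. For instance,
$\wdia$ need not distribute over disjunction. The logics of the
\emph{constructive modal cube} arise when any of the following schemes are added
to $\ax{HCK}$:
\[
\begin{array}{l@{\qquad}l}
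\ax d\colon\ \wbox A\imp\wdia A & \\
\ax t\colon\ (A\imp\wdia A)\wedge(\wbox A\imp A) &
\ax 4\colon\ (\wdia\wdia A\imp\wdia A)\wedge(\wbox A\imp\wbox\wbox A)\\
\ax b\colon\ (A\imp\wbox\wdia A)\wedge(\wdia\wbox A\imp A) &
\ax 5\colon\ (\wdia A\imp\wbox\wdia A)\wedge(\wdia\wbox A\imp\wbox A).
\end{array}
\]

Nested sequents~\cite{Kas94,Bru09} provide cut-free systems for the
corresponding cubes over $\ax K$ and $\ax{IK}$~\cite{Bru09,Str13,MS14}. Arisaka,
Das and Stra\ss burger~\cite{ADS15} designed nested systems for the constructive
cube. Their main theorem eliminates cut from these systems, provided that
$\ax 4$ accompanies $\ax b$ and $\ax 5$, and they conjectured that this proviso
can be dropped. Their proof, the only one we know of, is syntactic. It uses
iterated versions of several rules, two auxiliary cut rules, height-preserving
admissibility and invertibility, flow graphs, a multiset ordering, and a long
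analysis of rule permutations.

In this paper we prove the theorem without any of these tools. From cut-free
provability we build one Heyting algebra with two modal operators. All rules,
including cut, are sound in this algebra, and every sequent that is true in it
has a cut-free proof. Three observations keep the argument short. First, the
algebra can be defined by joining sequents at the root only, although the rules
apply at any depth. Second, the rules for $\ax b$ and $\ax 5$ have the same shape
as the basic rules for $\wbox$ and $\wdia$, so that one definition treats them
all. Third, $\ax t$ and $\ax 4$ can be imposed on the algebra afterwards, by a
fixed point.

The proviso on $\ax 4$ is never used, so we also obtain cut elimination for
$\ax{CKB}$, $\ax{CDB}$, $\ax{CTB}$, $\ax{CK5}$ and $\ax{CD5}$. We further recover
the cut-free completeness theorem of~\cite{ADS15}, except for two systems for
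which we show it to be false (Example~\ref{ex:counter}). We take the definitions
of Sections~\ref{sec:prelim} and~\ref{sec:systems} from~\cite{ADS15}, but we
assume none of its results.

The general method is well known. Proving cut elimination in an algebra of closed
sets of contexts is due to Maehara~\cite{Mae91} and Okada~\cite{Oka99}, the
latter working with Girard's phase semantics~\cite{Gir87}. It was developed
further in, e.g., \cite{BJO04,Ter07}. Our Lemmas~\ref{lem:heyting}
and~\ref{lem:adequate} follow this pattern, and our fixed points are the familiar
ones for transitive closure in the modal $\mu$-calculus~\cite{Koz83}. What we
contribute is the choice of modal operators that makes the method work for these
systems. In related recent work, Valliappan~\cite{Val26} normalizes natural
deduction proofs by a model construction, for logics that include the
$\wbox$-only versions of $\ax{CK}$ and $\ax{CS4}$. Lyon~\cite{Lyo25} gives a
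uniform syntactic cut elimination for nested systems of intuitionistic
multi-modal logics. Pacheco~\cite{Pac24} shows that $\ax{CKB}$ coincides with
$\ax{IKB}$, so that logic already has a cut-free calculus by~\cite{Str13}, though
not the one considered here.

%======================================================================
\section{Preliminaries on Nested Sequents}\label{sec:prelim}

Formulas $A,B,\ldots$ are built from atoms $a$ and $\bot$ with $\wedge$, $\vee$,
$\imp$, $\wbox$ and $\wdia$. In a sequent each formula is marked as an
\emph{input} $\lef A$ or an \emph{output} $\rig A$. The mark applies to the whole
formula, also when we write $\lef{\wbox A}$ or $\rig{\wdia A}$. \emph{LHS
sequents} $\Phi$ and \emph{RHS sequents} $\Pi$ are generated by
\[
\Phi::=\emptyset\mid\lef A\mid[\Phi]\mid\Phi,\Phi
\qquad\qquad
\Pi::=\rig A\mid[\Phi,\Pi]
\]
where the comma is associative and commutative with unit $\emptyset$. A
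\emph{full sequent} has the form $\Phi,\Pi$. It is thus a tree of multisets of
formulas with exactly one output. The letters $\Phi,\Psi,\Theta$ always denote LHS
sequents, $\Pi$ an RHS sequent, and $\Gamma$ a full sequent, while
$\Delta,\Sigma,\Omega$ may be LHS or full.

A \emph{context} is a sequent with a hole $\hole$. An \emph{output context} has
the form
\begin{equation}\label{eq:context}
\Phi_0,[\Phi_1,[\,\ldots,[\Phi_n,\hole]\ldots]]\qquad(n\ge0).
\end{equation}
An \emph{input context} has the form $\Gamma\hole=\Gamma'\{\Lambda\hole,\Pi\}$,
where $\Gamma'\hole$ and $\Lambda\hole$ are output contexts. Its \emph{output
pruning} is the output context $\Gamma^{\Downarrow}\hole=\Gamma'\{\Lambda\hole\}$.
If $\Gc\Delta$ is a full sequent, then either $\Delta$ is full and $\Gamma\hole$
is an output context, or $\Delta$ is LHS and $\Gamma\hole$ is an input context.

%======================================================================
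\section{Nested Sequent Systems for the Constructive Cube}\label{sec:systems}

\begin{figure}[t]
\[
\begin{array}{c@{\qquad\qquad}c}
\rl{\lef\bot}{}{\Gc{\lef\bot,\Pi}} &
\rl{\ax{id}}{}{\Gc{\lef a,\rig a}}\qquad
\rl{\ax c}{\Gc{\Phi,\Phi}}{\Gc{\Phi}}\\[3.5ex]
\rl{\lef\wedge}{\Gc{\lef A,\lef B}}{\Gc{\lef{(A\wedge B)}}} &
\rl{\rig\wedge}{\Gc{\rig A}\quad\Gc{\rig B}}{\Gc{\rig{(A\wedge B)}}}\\[3.5ex]
\rl{\lef\vee}{\Gc{\lef A,\Pi}\quad\Gc{\lef B,\Pi}}{\Gc{\lef{(A\vee B)},\Pi}} &
\rl{\rig\vee}{\Gc{\rig A}}{\Gc{\rig{(A\vee B)}}}\qquad
\rl{\rig\vee}{\Gc{\rig B}}{\Gc{\rig{(A\vee B)}}}\\[3.5ex]
\rl{\lef\supset}{\Gp{\rig A}\quad\Gc{\lef B}}{\Gc{\lef{(A\imp B)}}} &
\rl{\rig\supset}{\Gc{\lef A,\rig B}}{\Gc{\rig{(A\imp B)}}}\\[3.5ex]
\rl{\lef\wbox}{\Gc{[\lef A,\Delta]}}{\Gc{\lef{\wbox A},[\Delta]}} &
\rl{\rig\wbox}{\Gc{[\rig A]}}{\Gc{\rig{\wbox A}}}\\[3.5ex]
\rl{\lef\wdia}{\Gc{[\lef A],\Pi}}{\Gc{\lef{\wdia A},\Pi}} &
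\rl{\rig\wdia}{\Gc{[\rig A,\Delta]}}{\Gc{\rig{\wdia A},[\Delta]}}
\end{array}
\]
\caption{The system $\ax{NCK'}$}\label{fig:nck}
\end{figure}

\begin{figure}[t]
\[
\begin{array}{c@{\qquad\quad}c@{\qquad\quad}c}
\rl{\lef{\ax d}}{\Gc{[\lef A]}}{\Gc{\lef{\wbox A}}} &
\rl{\lef{\ax t}}{\Gc{\lef A}}{\Gc{\lef{\wbox A}}} &
\rl{\lef{\ax 4}}{\Gc{[\lef{\wbox A},\Delta]}}{\Gc{\lef{\wbox A},[\Delta]}}\\[3.5ex]
\rl{\rig{\ax d}}{\Gc{[\rig A]}}{\Gc{\rig{\wdia A}}} &
\rl{\rig{\ax t}}{\Gc{\rig A}}{\Gc{\rig{\wdia A}}} &
\rl{\rig{\ax 4}}{\Gc{[\rig{\wdia A},\Delta]}}{\Gc{\rig{\wdia A},[\Delta]}}\\[3.5ex]
\rl{\str d}{\Gc{[\emptyset]}}{\Gc{\emptyset}} &
\rl{\str b}{\Gc{[[\Omega],\Delta]}}{\Gc{\Omega,[\Delta]}} &
\rl{\str 5}{\Gc{[[\Omega],\Delta]}}{\Gc{[\Omega],[\Delta]}}
\end{array}
\]
\caption{Logical rules for $\ax d,\ax t,\ax 4$ and structural rules for
$\ax d,\ax b,\ax 5$}\label{fig:ext}
\end{figure}

Throughout the paper, $\X\subseteq\{\ax d,\ax t,\ax 4\}$ and
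$\Y\subseteq\{\ax d,\ax b,\ax 5\}$. We write $\NXY$ for the system $\ax{NCK'}$ of
Figure~\ref{fig:nck}, extended by the rules $\lef{\ax x}$ and $\rig{\ax x}$ of
Figure~\ref{fig:ext} for each $\ax x\in\X$, and by the rule $\str y$ for each
$\ax y\in\Y$. Derivations contain only full sequents, and $\vdash\Gamma$ means
that $\Gamma$ has a proof in $\NXY$. The rule
\[
\rl{\ax{cut}}{\Gp{\rig A}\qquad\Gc{\lef A}}{\Gc{\emptyset}}
\]
does not belong to $\NXY$, so $\vdash$ always stands for cut-free provability.

The following lemma, weakening at the root and necessitation, is the only
transformation of derivations that we need.

\begin{lemma}\label{lem:wn}
If $\vdash\Gamma$, then $\vdash\Phi,\Gamma$ and $\vdash[\Gamma]$.
\end{lemma}

\begin{proof}
Place every sequent of the proof in the context $\Phi,\hole$ or $[\hole]$,
respectively. Each inference remains an instance of the same rule, since pruning
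does not affect an enclosing output context.
\end{proof}

Six of the rules have a common shape, and we call them \emph{push rules}:
\begin{equation}\label{eq:push}
\frac{\Gc{[\Sigma',\Delta]}}{\Gc{\Sigma,[\Delta]}}
\qquad\qquad
\begin{array}{c|cccccc}
 & \lef\wbox & \rig\wdia & \lef{\ax 4} & \rig{\ax 4} & \str b & \str 5\\\hline
\Sigma & \lef{\wbox A} & \rig{\wdia A} & \lef{\wbox A} & \rig{\wdia A}
  & \Omega & [\Omega]\\
\Sigma' & \lef A & \rig A & \lef{\wbox A} & \rig{\wdia A}
  & [\Omega] & [\Omega]
\end{array}
\end{equation}

%======================================================================
\section{Soundness}\label{sec:sound}

We interpret the systems in Heyting algebras with operators, in the usual way.

\begin{definition}
Let $\Z\subseteq\{\ax d,\ax t,\ax b,\ax 4,\ax 5\}$. A \emph{$\Z$-algebra} is a
Heyting algebra with two monotone maps $\wbox$ and $\wdia$ that satisfy
\begin{equation}\label{eq:K}
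\wbox1=1,\qquad \wbox u\wedge\wbox v\le\wbox(u\wedge v),\qquad
\wbox u\wedge\wdia v\le\wdia(u\wedge v)
\end{equation}
and those of the following laws that are named in $\Z$:
\[
\begin{array}{l@{\qquad\qquad}l}
\ax d\colon\ \wdia1=1 & \\
\ax t\colon\ u\le\wdia u,\quad\wbox u\le u &
\ax 4\colon\ \wdia\wdia u\le\wdia u,\quad\wbox u\le\wbox\wbox u\\
\ax b\colon\ u\le\wbox\wdia u,\quad\wdia\wbox u\le u &
\ax 5\colon\ \wdia u\le\wbox\wdia u,\quad\wdia\wbox u\le\wbox u.
\end{array}
\]
\end{definition}

The law $\ax d$ gives $\wbox u=\wbox u\wedge\wdia1\le\wdia u$. A valuation of the
atoms determines a value $\sem A$ for every formula. We extend it to sequents by
$\sem{\lef A}=\sem{\rig A}=\sem A$, $\sem\emptyset=1$, and
\[
\sem{\Phi,\Psi}=\sem\Phi\wedge\sem\Psi,\quad
\sem{\,[\Phi]\,}=\wdia\sem\Phi,\qquad
\sem{\Phi,\Gamma}=\sem\Phi\to\sem\Gamma,\quad
\sem{\,[\Gamma]\,}=\wbox\sem\Gamma.
\]

\begin{theorem}[Soundness]\label{thm:sound}
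Under any valuation in an $(\X\cup\Y)$-algebra,
\begin{enumerate}
\item every theorem of $\ax{HCK}+\X+\Y$ has value $1$, and
\item every sequent provable in $\NXY+\ax{cut}$ has value $1$.
\end{enumerate}
\end{theorem}

One lemma takes care of the contexts.

\begin{lemma}\label{lem:context}
In \textup{(i)} let $\Gamma\hole$ be an output context and let
$\Delta,\Delta_1,\ldots,\Delta_k$ be full, with $k\ge0$. In \textup{(ii)} and
\textup{(iii)} let $\Gamma\hole$ be an input context.
\begin{enumerate}
\item If $\bigwedge_i\sem{\Delta_i}\le\sem\Delta$, then
  $\bigwedge_i\sem{\Gc{\Delta_i}}\le\sem{\Gc\Delta}$.
\item If $\sem A\wedge\sem\Phi\le\sem\Psi$, then
  $\sem{\Gp{\rig A}}\wedge\sem{\Gc\Psi}\le\sem{\Gc\Phi}$.
\item If $\sem\Phi\le\sem\Psi$, then $\sem{\Gc\Psi}\le\sem{\Gc\Phi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an output context $\Lambda\hole$ as in~\eqref{eq:context}, let
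$x_i=\sem{\Phi_i}$ and
\[
f(u)=x_0\to\wbox(x_1\to\cdots\wbox(x_n\to u)\cdots),\qquad
g(u)=x_0\wedge\wdia(x_1\wedge\cdots\wdia(x_n\wedge u)\cdots).
\]
Then $\sem{\Lambda\{\Delta\}}$ is $f(\sem\Delta)$ if $\Delta$ is full and
$g(\sem\Delta)$ if it is LHS. The pairs of monotone maps $(\wbox,\wdia)$ and
$(x\to\cdot\,,\,x\wedge\cdot)$ satisfy~\eqref{eq:K}, and this property is
preserved by composition. Hence $(f,g)$ has it too. In particular $f$ preserves
finite meets, which gives~(i).

For (ii), let $\Gamma\hole=\Gamma'\{\Lambda\hole,\Pi\}$. We have
$f(\sem A)\wedge g(\sem\Phi)\le g(\sem\Psi)$, and so
\[
f(\sem A)\wedge\bigl(g(\sem\Psi)\to\sem\Pi\bigr)\le g(\sem\Phi)\to\sem\Pi.
\]
Now apply (i) to $\Gamma'\hole$. For (iii), take $A=\bot\imp\bot$ in (ii), noting
that $\sem{\Gp{\rig A}}=1$ by~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
The laws~\eqref{eq:K} validate necessitation, $\ax{k_1}$ and $\ax{k_2}$, and each
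further law validates its axiom. This proves~(i).

For (ii) we check that in each rule the meet of the values of the premises is
below the value of the conclusion. For $\ax{id}$, $\lef\bot$, $\lef\vee$,
$\lef\wdia$, $\rig\wedge$, $\rig\vee$, $\rig\supset$, $\rig\wbox$, $\rig{\ax d}$
and $\rig{\ax t}$ this is an instance of Lemma~\ref{lem:context}(i). For
$\lef\supset$ and $\ax{cut}$ it is an instance of part~(ii) of the lemma, and for
$\lef\wedge$, $\ax c$, $\lef{\ax d}$, $\lef{\ax t}$ and $\str d$ of part~(iii).

For a push rule, let $s,s',e$ be the values of $\Sigma,\Sigma',\Delta$. In each
column of~\eqref{eq:push} we have $s\le\wbox s'$ if $\Sigma$ is LHS and
$\wdia s'\le s$ if $\Sigma$ is full, either trivially or by the law that names
the rule. From~\eqref{eq:K} we get
\begin{align*}
s\wedge\wdia e&\le\wdia(s'\wedge e) &&\text{if $\Sigma$ and $\Delta$ are LHS,}\\
\wbox(s'\to e)&\le s\to\wbox e &&\text{if $\Delta$ is full,}\\
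\wbox(e\to s')&\le\wdia e\to s &&\text{if $\Sigma$ is full.}
\end{align*}
Apply Lemma~\ref{lem:context}(iii) in the first case and
Lemma~\ref{lem:context}(i) in the other two.
\end{proof}

%======================================================================
\section{Completeness}\label{sec:complete}

We state completeness directly for the cut-free systems. The proof uses the same
algebra as the proof of cut elimination and is given at the end of
Section~\ref{sec:cut}.

\begin{theorem}[Cut-free Completeness]\label{thm:complete}
Suppose that
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item if $\ax t\in\X$ and $\ax 5\in\Y$, then $\ax b\in\Y$, and
\item if $\ax d\in\X$ and $\ax b\in\Y$, then $\ax t\in\X$ or $\ax d\in\Y$.
\end{enumerate}
Then $\rig A$ is provable in $\NXY$ for every theorem $A$ of $\ax{HCK}+\X+\Y$.
\end{theorem}

This gives a cut-free system for each logic of the cube. Given a set $\Z$ of
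axioms, put $\X=\Z\cap\{\ax t,\ax 4\}$ and $\Y=\Z\setminus\X$. If $\Z$ contains
$\ax t$ and $\ax 5$, add their consequence $\ax b$ to $\Y$.

Theorem~5.2 of~\cite{ADS15} asserts the same conclusion, with (C2) replaced by the
hypothesis that $\ax 4\in\X$ whenever $\Y$ contains $\ax b$ or $\ax 5$. Exactly
two pairs $\langle\X,\Y\rangle$ satisfy that hypothesis and violate~(C2). For
these two the conclusion fails.

\begin{example}\label{ex:counter}
Let $\X=\{\ax d,\ax 4\}$, and let $\Y$ be $\{\ax b\}$ or $\{\ax b,\ax 5\}$. The
axioms $\ax b$, $\ax d$ and $\ax 4$ lead from $a$ through $\wbox\wdia a$ and
$\wdia\wdia a$ to $\wdia a$, so $a\imp\wdia a$ is a theorem of $\ax{HCK}+\X+\Y$.
Consider a cut-free derivation of $\rig{(a\imp\wdia a)}$, read upwards. Apart from
contractions it must begin with $\rig\supset$ and then $\rig{\ax d}$, because a
push rule needs a bracket in its conclusion. It thus reaches
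$\lef a,\ldots,\lef a,[\rig a]$. Above this sequent only $\ax c$, $\str b$,
$\str 5$ and $\ax{id}$ can occur. Read upwards, the first three preserve the
property that the node of $\rig a$ contains no $\lef a$. So $\ax{id}$ never
applies, and there is no proof.

On the other hand, $\lef a,\rig{\wdia a},[\emptyset]$ is provable by
$\rig{\ax 4}$, $\str b$, $\rig\wdia$ and $\ax{id}$. Hence $\str d$ is not
admissible in these two systems, contrary to \cite[Proposition~6.1(ii)]{ADS15}.
The cut-elimination theorem of~\cite{ADS15} assumes $\ax d\notin\X$ and is not
affected.
\end{example}

%======================================================================
\section{Cut-Elimination}\label{sec:cut}

\begin{theorem}[Cut-Elimination]\label{thm:cut}
Let $\X\subseteq\{\ax t,\ax 4\}$ and $\Y\subseteq\{\ax d,\ax b,\ax 5\}$ satisfy
\textup{(C1)}. Then every sequent provable in $\NXY+\ax{cut}$ is provable in
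$\NXY$.
\end{theorem}

Theorem~6.3 of~\cite{ADS15} is the special case of \emph{safe} pairs, for which in
addition $\ax 4\in\X$ whenever $\Y$ contains $\ax b$ or $\ax 5$.

We first define a Heyting algebra, then modal operators that satisfy the laws in
$\Y$, and then adjust these to $\X$. The construction assumes only (C1). It allows
$\ax d\in\X$, so that we can use it again for Theorem~\ref{thm:complete}.

Let $\cL$ be the set of LHS sequents and $\cF$ the set of full sequents. For
$S\subseteq\cL$ and $T\subseteq\cF$ put
\[
S^\perp=\{\Gamma\in\cF:\ \vdash\Phi,\Gamma\text{ for all }\Phi\in S\},\qquad
T^\perp=\{\Phi\in\cL:\ \vdash\Phi,\Gamma\text{ for all }\Gamma\in T\}.
\]
A \emph{fact} is a subset of $\cL$ of the form $T^\perp$. The letters $U,V,W$
range over facts. As for any Galois connection, $S^{\perp\perp}$ is the least fact
containing $S$, and $S^{\perp\perp\perp}=S^\perp$. We say that $S$
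\emph{generates} $S^{\perp\perp}$. The facts form a complete lattice $\cH$ with
top $\cL$, bottom $\cF^\perp$, meet $U\cap V$, and join
$U\vee V=(U\cup V)^{\perp\perp}$. Parentheses, as in $(\Phi,\Psi)\in W$, enclose a
single sequent.

\begin{lemma}\label{lem:heyting}\leavevmode
\begin{enumerate}
\item If $\Phi\in U$, then $(\Phi,\Psi)\in U$.
\item If $(\Phi_1,\Phi_2)\in W$ for all $\Phi_1\in S_1$ and $\Phi_2\in S_2$, then
  $S_1^{\perp\perp}\cap S_2^{\perp\perp}\subseteq W$.
\item $\cH$ is a Heyting algebra, with
  $U\to W=\{\Phi:(\Phi,\Psi)\in W\text{ for all }\Psi\in U\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Lemma~\ref{lem:wn}. For any $S\subseteq\cL$, define $S\to W$
by the formula in~(iii). This set is a fact, as it equals
$\{(\Psi,\Gamma):\Psi\in S,\ \Gamma\in W^\perp\}^\perp$. In (ii) we have
$S_1\subseteq S_2\to W$, so the hypothesis remains true with $S_1^{\perp\perp}$ in
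place of $S_1$. By symmetry we may then also replace $S_2$ by $S_2^{\perp\perp}$.
If $\Phi$ lies in both facts, we get $(\Phi,\Phi)\in W$, and $\Phi\in W$ by the
rule~$\ax c$. Finally, $V\subseteq U\to W$ implies $V\cap U\subseteq W$ by~(ii),
and the converse follows from~(i).
\end{proof}

We turn to the modalities. For $\Sigma$ and $\Sigma'$ both LHS or both full, write
$\Sigma\push\Sigma'$ if
\[
\vdash\Omega,[\Sigma',\Delta]\quad\text{implies}\quad
\vdash\Omega,\Sigma,[\Delta]
\]
for all $\Omega$ and $\Delta$ that make these sequents full. Each push rule of the
system gives $\Sigma\push\Sigma'$ for the pairs in its column of~\eqref{eq:push}.
Also $\emptyset\push\emptyset$. If $\Phi\push\Psi$ and $\Sigma\push\Sigma'$, then
$(\Phi,\Sigma)\push(\Psi,\Sigma')$, by using one after the other. Call a sequent
\emph{bare} if it has no formula at its root, that is, if it has the form
$[\Omega_1],\ldots,[\Omega_k]$ with $k\ge0$. It follows that
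\begin{equation}\label{eq:bare}
\text{if $\ax 5\in\Y$, then $\Sigma\push\Sigma$ for every bare $\Sigma$.}
\end{equation}

The simplest idea is to generate the box of $U$ by those $\Phi$ with
$\Phi\push\Psi$ for some $\Psi\in U$, and the diamond of $U$ by those $[\Psi]$
with $\Psi\in U$. This suffices when $\ax 5\notin\Y$. The law
$\wdia\wbox u\le\wbox u$, however, requires $[\lef{\wbox A}]$ to act like
$\lef{\wbox A}$, and no rule pushes $\lef A$ from there into a neighboring bracket.
We therefore let $\Psi$ be assisted by a bare sequent that stays outside the
bracket.

\begin{definition}\label{def:base}
A \emph{probe} of a fact $U$ is a bare full sequent $\Theta',[\Gamma]$ such that
$\vdash\Theta',[\Psi,\Gamma]$ for all $\Psi\in U$. We write
$\pair\Theta\Psi\Vdash U$ if $\Theta$ is bare and
\[
\vdash\Theta,\Theta',[\Psi,\Gamma]\qquad
\text{for every probe $\Theta',[\Gamma]$ of $U$.}
\]
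Define
\begin{align*}
\bbox U&=\{(\Phi,\Theta):\ \Phi\push\Psi\text{ and }\pair\Theta\Psi\Vdash U
  \text{ for some }\Psi\}^{\perp\perp},\\
\bdia U&=\{(\Theta,[\Psi]):\ \pair\Theta\Psi\Vdash U\}^{\perp\perp}.
\end{align*}
\end{definition}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $\Psi\in U$, then $[\Psi]\in\bdia U$, and $\Phi\in\bbox U$ whenever
  $\Phi\push\Psi$.
\item Every probe of $U$ lies in $(\bbox U)^\perp$.
\item If $\Gamma'\in U^\perp$, then $[\Gamma']\in(\bbox U)^\perp$, and
  $\Gamma\in(\bdia U)^\perp$ whenever $\Gamma\push\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the definition of a probe, $\pair\emptyset\Psi\Vdash U$.

(ii) Let $\Theta',[\Gamma]$ be a probe of $U$, and let $(\Phi,\Theta)$ be a
generator of $\bbox U$ with witness $\Psi$. Then
$\vdash\Theta,\Theta',[\Psi,\Gamma]$, and $\Phi\push\Psi$ gives
$\vdash\Phi,\Theta,\Theta',[\Gamma]$.

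(iii) By Lemma~\ref{lem:wn}, $[\Gamma']$ is a probe of $U$, so the first claim
follows from~(ii). For the same reason $\vdash\Theta,[\Psi,\Gamma']$ for each
generator $(\Theta,[\Psi])$ of $\bdia U$, and $\Gamma\push\Gamma'$ gives
$\vdash\Theta,[\Psi],\Gamma$.
\end{proof}

\begin{lemma}\label{lem:Y}
$(\cH,\bbox,\bdia)$ is a $\Y$-algebra.
\end{lemma}

\begin{proof}
A larger fact has fewer probes, so both maps are monotone. By
Lemma~\ref{lem:basic}(i) we have $\emptyset\in\bbox\cL$, and hence
$\bbox\cL=\cL$. For the other two laws in~\eqref{eq:K}, let $U=U_1\cap U_2$. We
claim that
\begin{equation}\label{eq:meet}
\pair{\Theta_1}{\Psi_1}\Vdash U_1\ \text{ and }\
\pair{\Theta_2}{\Psi_2}\Vdash U_2
\quad\text{imply}\quad
\pair{\Theta_1,\Theta_2}{\Psi_1,\Psi_2}\Vdash U.
\end{equation}
Let $\Theta',[\Gamma]$ be a probe of $U$. For each $\Psi\in U_2$, the sequent
$\Theta',[\Psi,\Gamma]$ is a probe of $U_1$ by Lemma~\ref{lem:heyting}(i), and so
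$\vdash\Theta_1,\Theta',[\Psi_1,\Psi,\Gamma]$. This says that
$\Theta_1,\Theta',[\Psi_1,\Gamma]$ is a probe of $U_2$. Hence
$\vdash\Theta_1,\Theta_2,\Theta',[\Psi_1,\Psi_2,\Gamma]$, as claimed.

By Lemma~\ref{lem:heyting}(ii) it suffices to check the two laws on generators.
Take $\Theta_i,\Psi_i$ as in~\eqref{eq:meet}, and let $\Phi_1\push\Psi_1$. If also
$\Phi_2\push\Psi_2$, then $(\Phi_1,\Phi_2,\Theta_1,\Theta_2)$ is a generator of
$\bbox U$. Thus $\bbox U_1\cap\bbox U_2\subseteq\bbox U$. Next,
$(\Theta_1,\Theta_2,[\Psi_1,\Psi_2])$ is a generator of $\bdia U$, so
$\Phi_1\push\Psi_1$ gives $(\Phi_1,\Theta_1,\Theta_2,[\Psi_2])\in\bdia U$. Thus
$\bbox U_1\cap\bdia U_2\subseteq\bdia U$. It remains to check the laws in $\Y$.

\emph{Law $\ax d$.} We have $[\emptyset]\in\bdia\cL$. The rule $\str d$ gives
$\emptyset\in\bdia\cL$, so $\bdia\cL=\cL$.

\emph{Law $\ax b$.} If $\Phi\in U$, then $\Phi\push[\Phi]$ and
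$[\Phi]\in\bdia U$, so $\Phi\in\bbox\bdia U$ by Lemma~\ref{lem:basic}(i). If
$\Gamma\in U^\perp$, then $\Gamma\push[\Gamma]$ and
$[\Gamma]\in(\bbox U)^\perp$, so $\Gamma\in(\bdia\bbox U)^\perp$ by
Lemma~\ref{lem:basic}(iii). Hence $U\subseteq\bbox\bdia U$ and
$\bdia\bbox U\subseteq U$.

\emph{Law $\ax 5$.} The generators of $\bdia U$ are bare, so they lie in
$\bbox\bdia U$ by~\eqref{eq:bare} and Lemma~\ref{lem:basic}(i). The probes of $U$
are bare and lie in $(\bbox U)^\perp$, so they lie in $(\bdia\bbox U)^\perp$
by~\eqref{eq:bare} and Lemma~\ref{lem:basic}(iii). Therefore each generator
$\Theta$ of $\bdia\bbox U$, being bare, satisfies
$\pair\Theta\emptyset\Vdash U$, and so it lies in $\bbox U$.
\end{proof}

The rules for $\ax t$ and $\ax 4$ act on single formulas, whereas the laws concern
arbitrary facts. Instead of deriving these laws from the rules, we build them into
the operators. Let $\wbox U$ be the largest fact $W$ that solves $(\wbox_U)$, and
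let $\wdia U$ be the least fact $W$ that solves $(\wdia_U)$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
(\wbox_U) & W\subseteq\bbox U, & W\subseteq U\ \text{ if }\ax t\in\X, &
  W\subseteq\bbox W\ \text{ if }\ax 4\in\X;\\[.7ex]
(\wdia_U) & \bdia U\subseteq W, & U\subseteq W\ \text{ if }\ax t\in\X, &
  \bdia W\subseteq W\ \text{ if }\ax 4\in\X.
\end{array}
\]
These exist: by monotonicity, the solutions of $(\wbox_U)$ are closed under
arbitrary joins, and those of $(\wdia_U)$ under arbitrary meets. Taking $W=U$
shows that
\begin{equation}\label{eq:fix}
U\subseteq\bbox U\ \text{ implies }\ U\subseteq\wbox U,
\qquad\qquad
\bdia U\subseteq U\ \text{ implies }\ \wdia U\subseteq U.
\end{equation}

\begin{lemma}\label{lem:XY}
$(\cH,\wbox,\wdia)$ is an $((\X\setminus\{\ax d\})\cup\Y)$-algebra.
\end{lemma}

\begin{proof}
If $U\subseteq V$, then $\wbox U$ solves $(\wbox_V)$ and $\wdia V$ solves
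$(\wdia_U)$, so both maps are monotone. Since $\bbox$ preserves finite meets,
$\cL$ solves $(\wbox_{\cL})$ and $\wbox U\cap\wbox V$ solves $(\wbox_{U\cap V})$.
This gives the first two laws in~\eqref{eq:K}. For the third, put
$D=\wdia(U\cap V)$ and $W=\wbox U\to D$. Then
\begin{align*}
\wbox U\cap\bdia V&\subseteq\bbox U\cap\bdia V\subseteq\bdia(U\cap V)
  \subseteq D,\\
\wbox U\cap V&\subseteq U\cap V\subseteq D &&\text{if }\ax t\in\X,\\
\wbox U\cap\bdia W&\subseteq\bbox\wbox U\cap\bdia W\subseteq\bdia(\wbox U\cap W)
  \subseteq\bdia D\subseteq D &&\text{if }\ax 4\in\X.
\end{align*}
So $W$ solves $(\wdia_V)$, and $\wdia V\subseteq W$, as required.

The law $\ax d$ is inherited, because $\bdia\cL\subseteq\wdia\cL$, and the law
$\ax t$ holds by definition. For each remaining law we prove one of its two
inclusions. To obtain the proof of the other, reverse all inclusions, and exchange
boxes with diamonds and joins with meets.

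\emph{Law $\ax 4$.} We have $\wbox U\subseteq\bbox\wbox U$, so
$\wbox U\subseteq\wbox\wbox U$ by~\eqref{eq:fix}.

\emph{Law $\ax b$.} Let $W=U\vee\wdia U$ if $\ax 4\in\X$, and $W=U$ otherwise. We
have $U\subseteq\bbox\bdia U\subseteq\bbox\wdia U$, and if $\ax 4\in\X$ also
$\wdia U\subseteq\bbox\bdia\wdia U\subseteq\bbox\wdia U$. Thus
$W\subseteq\bbox\wdia U$. If $\ax t\in\X$ then $W\subseteq\wdia U$, and if
$\ax 4\in\X$ then $\bbox\wdia U\subseteq\bbox W$. So $W$ solves
$(\wbox_{\wdia U})$, and $U\subseteq W\subseteq\wbox\wdia U$.

\emph{Law $\ax 5$.} Let $W=\wdia U\cap\bbox\wdia U$. Whenever
$\bdia V\subseteq\wdia U$, we have
$\bdia V\subseteq\bbox\bdia V\subseteq\bbox\wdia U$, and so $\bdia V\subseteq W$.
This applies to $V=U$ and, if $\ax 4\in\X$, to $V=W$. If $\ax t\in\X$, then
$\ax b\in\Y$ by~(C1), so $U\subseteq\bbox\bdia U\subseteq\bbox\wdia U$ and hence
$U\subseteq W$. So $W$ solves $(\wdia_U)$. Therefore
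$\wdia U\subseteq\bbox\wdia U$, and $\wdia U\subseteq\wbox\wdia U$
by~\eqref{eq:fix}.
\end{proof}

We now evaluate sequents in $(\cH,\wbox,\wdia)$ under the valuation
$\sem a=\{\rig a\}^\perp$. Call an LHS sequent $\Phi$ \emph{adequate} if
$\Phi\in\sem\Phi$, and a full sequent $\Gamma$ \emph{adequate} if
$\Gamma\in\sem\Gamma^\perp$.

\begin{lemma}\label{lem:adequate}
Every sequent is adequate. In particular, if $\sem\Gamma=\cL$, then
$\vdash\Gamma$.
\end{lemma}

\begin{proof}
The second claim follows from the first because $\emptyset\in\cL$.

The sequent $\emptyset$ is adequate. Brackets preserve adequacy by
Lemma~\ref{lem:basic}(i) and~(iii), since $\bdia U\subseteq\wdia U$ and
$\wbox U\subseteq\bbox U$. A comma between LHS sequents preserves it by
Lemma~\ref{lem:heyting}(i). If $\Phi$ and $\Gamma$ are adequate, so is
$\Phi,\Gamma$: for $\Psi\in\sem\Phi\to\sem\Gamma$ we have
$(\Psi,\Phi)\in\sem\Gamma$, and hence $\vdash\Psi,\Phi,\Gamma$.

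It remains to show that $\lef C$ and $\rig C$ are adequate, by induction on the
formula $C$. We apply rules only at the root, where the sequent $\Pi$ required by
$\lef\bot$, $\lef\vee$ and $\lef\wdia$ is always present. The sequents $\lef a$
and $\lef\bot$ are adequate by the two axioms, and $\rig a$ and $\rig\bot$ by the
definitions of their values. The sequents
\[
\lef{(A\wedge B)},\qquad\lef{\wdia A},\qquad\rig{(A\imp B)},\qquad\rig{\wbox A}
\]
have the same values as $(\lef A,\lef B)$, $[\lef A]$, $(\lef A,\rig B)$ and
$[\rig A]$, respectively, and inherit adequacy from them through their rules. For
the other cases put $U=\sem A$ and $V=\sem B$.
\begin{itemize}[leftmargin=*]
\item $\rig{(A\wedge B)}$: both $\rig A$ and $\rig B$ lie in $(U\cap V)^\perp$.
  Apply $\rig\wedge$.
\item $\rig{(A\vee B)}$ and $\lef{(A\vee B)}$: we have
  $(U\vee V)^\perp=U^\perp\cap V^\perp$. This set contains $\rig{(A\vee B)}$ by
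  $\rig\vee$, and each of its members $\Gamma$ satisfies
  $\vdash\lef{(A\vee B)},\Gamma$ by $\lef\vee$.
\item $\lef{(A\imp B)}$: let $\Psi\in U$ and $(\Phi,\Pi)\in V^\perp$. The
  induction hypothesis and weakening give $\vdash\Psi,\Phi,\rig A$ and
  $\vdash\lef B,\Psi,\Phi,\Pi$. So $\vdash\lef{(A\imp B)},\Psi,\Phi,\Pi$ by
  $\lef\supset$. Hence $\lef{(A\imp B)}\in U\to V$.
\item $\lef{\wbox A}$: let $W=\{\lef{\wbox A}\}^{\perp\perp}$. By $\lef\wbox$ and
  Lemma~\ref{lem:basic}(i), $\lef{\wbox A}\in\bbox U$. If $\ax t\in\X$, then
  $\lef{\wbox A}\in U$ by $\lef{\ax t}$. If $\ax 4\in\X$, then
  $\lef{\wbox A}\in\bbox W$ by $\lef{\ax 4}$ and Lemma~\ref{lem:basic}(i). So $W$
  solves $(\wbox_U)$, and $\lef{\wbox A}\in W\subseteq\wbox U$.
\item $\rig{\wdia A}$: let $W=\{\rig{\wdia A}\}^\perp$. By $\rig\wdia$ and
  Lemma~\ref{lem:basic}(iii), $\bdia U\subseteq W$. If $\ax t\in\X$, then
  $U\subseteq W$ by $\rig{\ax t}$. If $\ax 4\in\X$, then $\bdia W\subseteq W$ by
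  $\rig{\ax 4}$ and Lemma~\ref{lem:basic}(iii). So $W$ solves $(\wdia_U)$. Thus
  $\wdia U\subseteq W$, which means $\rig{\wdia A}\in(\wdia U)^\perp$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cut}]
Since $\ax d\notin\X$, Lemma~\ref{lem:XY} shows that $(\cH,\wbox,\wdia)$ is an
$(\X\cup\Y)$-algebra. If $\Gamma$ is provable with cut, then $\sem\Gamma=\cL$ by
Theorem~\ref{thm:sound}(ii), and $\vdash\Gamma$ by Lemma~\ref{lem:adequate}.
\end{proof}

The completeness theorem follows in the same way. Only the logical rules for
$\ax d$ need a further step.

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
If $\ax d\notin\X$, or $\ax d\in\Y$, or $\ax t\in\X$, then $(\cH,\wbox,\wdia)$ is
an $(\X\cup\Y)$-algebra, because the law $\ax t$ implies the law $\ax d$. We
conclude by Theorem~\ref{thm:sound}(i) and Lemma~\ref{lem:adequate}.

Otherwise $\ax d\in\X$, and $\Y\subseteq\{\ax 5\}$ by~(C2). Let $E=\bdia\cL$, and
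define
\[
\bbox'\cL=\bdia'\cL=\cL,\qquad\text{and}\qquad
\bbox'U=\bbox U\cap E,\quad\bdia'U=\bdia U\quad\text{for }U\ne\cL.
\]
For all $U$ we have $\bbox U\cap E\subseteq\bbox'U\subseteq\bbox U$ and
$\bdia U\subseteq\bdia'U$. We claim that $(\cH,\bbox',\bdia')$ is a
$(\Y\cup\{\ax d\})$-algebra. Monotonicity, the law $\ax d$ and the first two laws
in~\eqref{eq:K} are immediate. The law
$\bbox'U\cap\bdia'V\subseteq\bdia'(U\cap V)$ is inherited if $V\ne\cL$ and trivial
if $U=V=\cL$. If $U\ne\cL=V$, it is the instance
$\bbox U\cap\bdia\cL\subseteq\bdia U$ of~\eqref{eq:K}. If $\ax 5\in\Y$, then
\begin{align*}
\bdia'U&=\bdia U\subseteq\bbox\bdia U\cap E\subseteq\bbox'\bdia'U
  &&\text{if }U\ne\cL,\\
\bdia'\bbox'U&\subseteq\bdia\bbox U\subseteq\bbox U\cap E\subseteq\bbox'U
  &&\text{if }\bbox'U\ne\cL,
\end{align*}
and in the excluded cases the right-hand side is $\cL$. This proves the claim.

Now define $\wbox$ and $\wdia$ from $\bbox'$ and $\bdia'$. The proof of
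Lemma~\ref{lem:XY} uses only the algebraic laws, so it yields an
$(\X\cup\Y)$-algebra. The proof of Lemma~\ref{lem:adequate} uses
Definition~\ref{def:base} only through Lemma~\ref{lem:basic}(i) and~(iii), with
$\push$ restricted to the pairs given by $\lef\wbox$, $\rig\wdia$, $\lef{\ax 4}$
and $\rig{\ax 4}$. These statements hold for $\bbox'$ and $\bdia'$ as well. Those
about brackets are inherited. In~(i) we need in addition that
$\lef{\wbox A}\in E$, which follows from $[\lef A]\in E$ by $\lef{\ax d}$.
In~(iii) only the case $U=\cL$ is new. There $\vdash\Gamma'$, where $\Gamma'$ is
$\rig A$ or $\rig{\wdia A}$. In both cases $\vdash\rig{\wdia A}$, in the first by
Lemma~\ref{lem:wn} and $\rig{\ax d}$, and so $\rig{\wdia A}\in\cL^\perp$ by
weakening. Hence Lemma~\ref{lem:adequate} holds for the new algebra, and we
conclude as before.
\end{proof}

%======================================================================
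\section{Conclusions}

We have obtained cut elimination for the whole constructive modal cube from a
single model construction. The structural rules account for their own laws,
independently of one another (Lemma~\ref{lem:Y}). The side condition (C1) is
needed in one place, to show that imposing $\ax t$ preserves $\ax 5$
(Lemma~\ref{lem:XY}). Unlike the argument of~\cite{ADS15}, ours does not describe
reduction steps on derivations. It would be interesting to know which reductions,
if any, it implicitly performs.

Conjecture~7.1 of~\cite{ADS15} asserts cut-free completeness under (C1) alone.
Theorem~\ref{thm:complete} confirms it for all pairs except the four in which $\X$
is $\{\ax d\}$ or $\{\ax d,\ax 4\}$ and $\Y$ is $\{\ax b\}$ or
$\{\ax b,\ax 5\}$. Example~\ref{ex:counter} refutes the two with $\ax 4\in\X$. It
also refutes $\langle\{\ax d\},\{\ax b,\ax 5\}\rangle$, since $\ax 5$ and $\ax b$
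lead from $\wdia\wdia a$ through $\wdia\wbox\wdia a$ to $\wdia a$. We leave the
pair $\langle\{\ax d\},\{\ax b\}\rangle$ open. Its logic $\ax{CDB}$ is covered by
the pair $\langle\emptyset,\{\ax d,\ax b\}\rangle$.

\end{document}
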